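\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\title{The Codimension of the Non-Hyperbolic Surfaces\\ in Projective 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines how many surfaces of a given degree in $\bP^3$ fail to be hyperbolic. By Brody's theorem [Bro78], a compact complex space is Kobayashi hyperbolic [Ko70] exactly when it contains no entire curve, that is, no nonconstant holomorphic image of $\bC$. Demailly and El Goul [DEG00] proved that entire curves are leaves of an algebraic multi-foliation on surfaces of general type with $\Pic(X)=\bZ$, under numerical conditions on $2$-jets. They deduced that a very generic surface of degree $d\ge21$ is hyperbolic; McQuillan [McQ99] obtained $d\ge36$. The bound was lowered to $18$ by P\u aun [Pa08], to $17$ in [HHMX26] and to $15$ in [CHLX26]. Xie and Zhao [XZ26] showed how to pass from very generic to generic surfaces.

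Guo, Hou and Xie [GHX26b] have now proved the Green--Griffiths--Lang conjecture for surfaces, and with it the hyperbolicity of a generic surface of any degree $d\ge5$. The degree is therefore optimal, and what remains is the size of the exceptional set. For hypersurfaces of degree $d\ge 2n-2$ in $\bP^n$, the same authors [GHX26a] found its real Hausdorff codimension to be $2(d-2n+3)$ when $n\ge9\cdot10^{13}$, and also when $n\ge8$ and $d$ is large. For surfaces, their theorem places it in a proper algebraic subset, and they point out that it does not determine the codimension.

We compute this codimension for every $d\ge5$. We also compute it under the hypothesis $\Pic(X)=\bZ$ of [DEG00], where it turns out to be quadratic in $d$. Let $S_d$ be the space of forms of degree $d$ in $z_0,\dots,z_3$, and let $\cB_d\subset\bP(S_d)$ be the set of surfaces, singular or not, which are not hyperbolic. An integral curve is called \emph{rational} or \emph{elliptic} if its normalization has genus $0$ or $1$.

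\begin{stat}{Definition}
The codimension of a subset of $\bP(S_d)$ is the largest integer $c$ such that the subset lies in a countable union of algebraic subvarieties of codimension at least $c$.
\end{stat}

Thus a property holds for a very generic surface when it fails only in codimension at least $1$.

\begin{stat}{Main Theorem}
Let $d\ge5$.
\begin{enumerate}
\item[\rm(a)] The set $\cB_d$ has codimension exactly $d-3$.
\item[\rm(b)] If $d\ge6$, then outside a set of codimension at least $d-2$, a nonsingular surface is hyperbolic if and only if it contains no line. For $d=5$ the same holds with ``no line and no elliptic plane section''.
\item[\rm(c)] The nonsingular surfaces with $\Pic(X)=\bZ$ which are not hyperbolic form a set of codimension exactly
\[
\frac{d(d-3)}2-3 .
\]
Outside a set of larger codimension, they all have an elliptic plane section.
\item[\rm(d)] The nonsingular surfaces carrying an entire curve which lies on no surface of degree $d-3$ form a set of codimension at least
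\[
\frac{d(d-2)(d-4)}6-\frac3{d-1}.
\]
\end{enumerate}
\end{stat}

In particular $\cB_d$ has real Hausdorff codimension $2(d-3)$. The surfaces in (d) depend on at most $2d^2+O(d)$ parameters, out of about $d^3/6$.

The transcendental input is the theorem of [GHX26b], stated in \S6, which reduces the problem to rational and elliptic curves. Our contribution is the count of the surfaces containing such a curve, of whatever degree. If the curve is not a complete intersection, the surface lies in the Noether--Lefschetz locus, whose largest components have codimensions $d-3$ and $2d-7$ by Green [Gr89] and Voisin [Voi88, Voi89]. That theory says nothing when $\Pic(X)=\bZ$. We instead deform the curve along with the surface, as did Clemens [Cl86], Ein [Ein88], Xu [Xu94] and Voisin [Voi96] for very generic hypersurfaces. In our situation a large number of directions of deformation are missing. Let $h_C$ denote the Hilbert function of a curve $C$.

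\begin{stat}{Proposition 1}
Consider a family of pairs $C\subset X$, with $X$ of degree $d\ge5$ and $C$ rational or elliptic of degree $e$, in which the surfaces fill a variety of codimension $c$. A generic member has the following properties.
\begin{enumerate}
\item[\rm(a)] $c\ge h_C(d)-4e$.
\item[\rm(b)] If $C$ is not planar and $X$ is nonsingular along $C$, then
\[
(d-1)\,c\ge(d-4)\,h_C(d-3)-3 .
\]
\item[\rm(c)] If in addition $e>c+1$, then, with $x_+=\max(x,0)$,
\[
h_C(d-3)\le c+(c-1)_++(c-3)_++(c-5)_+ .
\]
\end{enumerate}
\end{stat}

The point of (b) is that it does not deteriorate as $e$ grows. Part (c) is needed only for $d=5,6$. These inequalities give the exact count in each degree $e\le d$. Put
\[
\gamma(1)=d-3,\qquad \gamma(2)=2d-7,\qquad
\gamma(e)=\frac{e(2d-e-3)}2-3\quad(3\le e\le d).
\]

\begin{stat}{Proposition 2}
Let $\cB_{d,e}$ be the set of nonsingular surfaces of degree $d\ge5$ containing a rational or elliptic curve of degree $e$.
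\begin{enumerate}
\item[\rm(a)] If $e\le d$, then $\codim\cB_{d,e}=\gamma(e)$. Exactly one component of its closure has this codimension. It comes from lines, from conics, or, for $e\ge3$, from elliptic plane curves.
\item[\rm(b)] If $e>d$, then $\codim\cB_{d,e}>\gamma(d)$.
\item[\rm(c)] A very generic surface with an elliptic plane section has $\Pic(X)=\bZ$.
\end{enumerate}
\end{stat}

The main tool is an elementary lemma. Given a map $f:\wC\to\bP^n$, we write $\cO(k)$ for $f^*\cO(k)$.

\begin{stat}{Convexity lemma}
Let $f:\wC\to\bP^n$ be a nonconstant map from a nonsingular projective curve. Let $P$ be a vector bundle on $\wC$ with $H^0(P(-3))=0$, and let $\pi:P\to\cO(d)$ be a morphism with kernel $N$. Let $V\subset H^0(\cO(d-3))$ be a subspace of dimension $h$. Assume that, for all linear forms $\ell_1,\ell_2,\ell_3$, the subspace
\[
\{G\in V\;;\ \ell_1\ell_2\ell_3\,G\in\pi(H^0(P))\}
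\]
has codimension at most $c$ in $V$. Then, for every $j\ge3$,
\[
j\,c\ge(j-3)\,h-3\,h^0(N(j-3)).
\]
\end{stat}

Since part (a) of the Main Theorem covers singular surfaces, it yields complete families of hyperbolic surfaces of the largest possible dimension.

\begin{stat}{Corollary 1}
For $d\ge5$, every member of a very generic linear system of dimension $d-4$ of surfaces of degree $d$ is hyperbolic. Every linear system of dimension $d-3$ has a non-hyperbolic member.
\end{stat}

The convexity lemma also applies to complements of plane curves.

\begin{stat}{Corollary 2}
For $d\ge5$, the nonsingular curves of degree $d$ in $\bP^2$ whose complement is not hyperbolic form a set of codimension exactly $d-4$. Outside a set of codimension at least $d-3$, the complement of a nonsingular curve $D$ is hyperbolic and hyperbolically embedded if and only if every line meets $D$ in at least three points.
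\end{stat}

The strong Bombieri--Lang conjecture, whose proof is announced in [OAI26], makes the countable unions in the Main Theorem finite (Remark 7.1). None of the statements above depends on it. We do not find the exact codimension of $\cB_{d,e}$ for $e>d$, and we prove nothing about entire curves in higher dimension.

\section{Curves on moving surfaces}

A \emph{family} consists of an irreducible variety $T$, a morphism $t\mapsto F_t$ from $T$ to $S_d\setminus\{0\}$, and a flat family of integral curves $C_t\subset X_t=\{F_t=0\}$ of degree $e$ and geometric genus $g\le1$. Its \emph{codimension} $c$ is that of the closure $B$ of the image of $T$ in $S_d$. By stratifying Hilbert schemes, one covers all such pairs $(F,C)$ by countably many families, in each of which $h_C$ is constant.

After shrinking $T$, we may assume that $T$ is nonsingular, that $T\to B$ is a submersion into the regular part of $B$, and that the normalizations of the $C_t$ form a smooth family $\cC\to T$. Fix a member $(F,C)$, let $f:\wC\to\bP^3$ be the normalization of $C$, and put
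\[
W=T_FB\subset S_d,\qquad \codim W=c .
\]
Let $R_k\subset H^0(\wC,\cO(k))$ be the image of $S_k$, so that $\dim R_k=h_C(k)$. Let $P$ be the quotient of $f^*T_{\bP^3}$ by the saturation of $T_{\wC}$. It is a vector bundle of rank $2$, a quotient of $\cO(1)^{\oplus4}$ by the Euler sequence, and
\[
\deg P\le 4e+2g-2\le4e .
\]

\begin{stat}{1.1. Lemma}
We have $h^0(P)\le4e$. If $C$ is not planar, then $H^0(P(-3))=0$.
\end{stat}

\begin{proof}
Since $g\le1$, we have $H^1(\cO(1))=0$, hence $H^1(P)=0$. Riemann--Roch gives $h^0(P)=\deg P+2-2g\le4e$.

A nonzero section of $P(-3)$ gives a line subbundle of $P$ of degree at least $3e$. The quotient $Q$ has degree at most $e$. As $Q(-1)$ is globally generated, it is trivial. The surjection $\cO(1)^{\oplus4}\to Q\simeq\cO(1)$ is then given by constants $a_0,\dots,a_3$, not all zero. It kills the Euler vector, so $\sum a_iz_i$ vanishes on $C$.
\end{proof}

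The differential $dF$ induces a morphism $\pi:P\to\cO(d)$. If $C\not\subset\Sing X$, its image is $\cO(d)(-\Sigma)$, where $\Sigma$ is the divisor of common zeros on $\wC$ of the partial derivatives of $F$. Its kernel $N$ is then a line bundle, and
\begin{equation}\label{degN}
\deg N\le(4-d)\,e+\deg\Sigma .
\end{equation}

\begin{stat}{1.2. Lemma}
The image of $W$ in $R_d$ is contained in $\pi(H^0(P))$.
\end{stat}

\begin{proof}
Lift $G\in W$ to a tangent vector $\tau$ of $T$. Locally along $\wC$, lift $\tau$ to a section of $T_{\cC}$ and take its image in $f^*T_{\bP^3}$. Two lifts differ by a section of $T_{\wC}$, so these images define a section $v$ of $P$. Differentiating the identity $F_t|_{C_t}=0$ gives $G+\pi(v)=0$ on $\wC$.
\end{proof}

\section{The convexity lemma}

We use the notation of the lemma. For an effective divisor $\Delta$ on $\wC$, set
\[
E(\Delta)=\{v\in H^0(P(-3)\otimes\cO_{\wC}(\Delta))\;;\ \pi(v)\in V\}.
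\]
We regard all these spaces as subspaces of the space of rational sections of $P(-3)$. Then
\begin{equation}\label{lattice}
E(\Delta)\cap E(\Delta')=E(\min(\Delta,\Delta')),\qquad
E(\Delta)+E(\Delta')\subset E(\max(\Delta,\Delta')).
\end{equation}
Let $H_i$ be the divisor on $\wC$ of a linear form $\ell_i$. Multiplication by $\ell_1\cdots\ell_j$ identifies $E(H_1+\dots+H_j)$ with the kernel of
\begin{equation}\label{kernel}
H^0(P(j-3))\oplus V\longrightarrow H^0(\cO(d+j-3)),\qquad
(w,G)\longmapsto\pi(w)-\ell_1\cdots\ell_j\,G .
\end{equation}
Its dimension therefore takes a constant value $\kappa(j)$ for generic $\ell_1,\dots,\ell_j$.

\begin{stat}{2.1. Lemma}
The function $\kappa$ is convex, and
\[
\kappa(0)=0,\qquad\kappa(3)\ge h-c,\qquad\kappa(j)\le h+h^0(N(j-3)).
\]
\end{stat}

\begin{proof}
Take generic $\ell_1,\dots,\ell_{j+1}$ and put $\Delta_0=H_1+\dots+H_{j-1}$. The divisors $H_j$ and $H_{j+1}$ are disjoint. Applying \eqref{lattice} to $\Delta_0+H_j$ and $\Delta_0+H_{j+1}$ gives
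\[
\kappa(j+1)\ge2\kappa(j)-\kappa(j-1).
\]
We have $\kappa(0)=0$ because $H^0(P(-3))=0$. Finally, project the kernel of \eqref{kernel} to $V$. The kernel of this projection is $H^0(N(j-3))$, and for $j=3$ its image has codimension at most $c$.
\end{proof}

A convex function vanishing at $0$ satisfies $j\,\kappa(3)\le3\,\kappa(j)$ for $j\ge3$. Hence
\[
j\,(h-c)\le3\,h+3\,h^0(N(j-3)),
\]
which is the convexity lemma.\qed

\section{Proof of Proposition 1}

The image of $W$ in $R_d$ has dimension at least $h_C(d)-c$, so (a) follows from Lemmas 1.1 and 1.2.

Under the hypotheses of (b), the same two lemmas allow us to apply the convexity lemma with $V=R_{d-3}$. Here $\Sigma=0$, so $N(d-4)$ has degree at most $0$ by \eqref{degN}, and $h^0(N(d-4))\le1$. Taking $j=d-1$ gives (b).

For (c), let $\ell$ be a generic linear form and $\Gamma$ its divisor on $\wC$, which consists of $e$ distinct points. Put
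\[
L_k=\{w\in H^0(P(k-d))\;;\ \pi(w)\in\ell\,R_{k-1}\},
\]
and let $K_k$ be the space of restrictions to $\Gamma$ of elements of $L_k$. Since $\pi$ is surjective and $\pi(w)$ vanishes on $\Gamma$, we have $K_k\subset N(k-d)|_\Gamma\simeq\bC^e$. Clearly $S_1K_k\subset K_{k+1}$.

\begin{stat}{3.1. Lemma}
If $K_k\ne0$, then $\dim K_{k+1}\ge\min(e,\dim K_k+2)$.
\end{stat}

\begin{proof}
We use Castelnuovo's argument. No three points of $\Gamma$ are collinear, and the monodromy group of $\Gamma$ as $\ell$ varies is the full symmetric group [ACGH85, III.1]. So the pairs formed by a generic $\ell$ and an ordering of $\Gamma$ make up an irreducible variety. It follows that the number of conditions imposed on $K_k$ by a subset of $\Gamma$ depends only on its cardinality. If $r=\dim K_k$, any $r$ points thus impose independent conditions.

Choose $\min(e,r+2)$ points of $\Gamma$ and let $p$ be one of them. Divide the others into two groups, of at most $r-1$ and at most $2$ points. Some element of $K_k$ vanishes on the first group and not at $p$. Some linear form vanishes on the second group and not at $p$. Their product lies in $K_{k+1}$ and vanishes at all the chosen points except $p$.
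\end{proof}

The map $w\mapsto\pi(w)/\ell$ from $L_{d+1}$ to $R_d$ has kernel $H^0(N(1))$, of dimension at most $1$ by \eqref{degN}. Hence $\dim L_{d+1}\le h_C(d)+1$. The sections $\ell v$, with $v\in H^0(P)$ and $\pi(v)\in R_d$, belong to $L_{d+1}$ and vanish on $\Gamma$. By Lemma 1.2 they form a space of dimension at least $h_C(d)-c$. Therefore $\dim K_{d+1}\le c+1<e$, and Lemma 3.1 gives successively
\[
\dim K_d\le(c-1)_+,\qquad\dim K_{d-1}\le(c-3)_+,\qquad\dim K_{d-2}\le(c-5)_+ .
\]
Now take $\ell=\ell_j$ in the notation of \S2, still with $V=R_{d-3}$. The map $v\mapsto(\ell_1\cdots\ell_jv)|_\Gamma$ sends $E(H_1+\dots+H_j)$ to $K_{d-3+j}$, and its kernel is $E(H_1+\dots+H_{j-1})$. Thus
\[
h_C(d-3)-c\le\kappa(3)\le\dim K_{d-2}+\dim K_{d-1}+\dim K_d ,
\]
and (c) follows.\qed

\section{Proof of Proposition 2}

\noindent\textbf{Plane curves.} The integral curves of degree $e$ and geometric genus $g$ in $\bP^2$, when they exist, form an irreducible variety of dimension $3e+g-1$ whose generic member is nodal [Ha86]. For $e\le d$, each imposes $de-e(e-3)/2$ conditions on $S_d$. Allowing three parameters for the plane, we find that for $2\le e\le d$ the pairs $(F,C)$ form an irreducible variety of dimension
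\begin{equation}\label{plane}
\dim S_d-\Big(\frac{e(2d-e-3)}2-2-g\Big).
\end{equation}
For lines the dimension is $\dim S_d-(d+1)+4$.

If $C=\{z_3=Q=0\}$, a generic surface $z_3A+QA'=0$ is nonsingular. This holds off $C$ by Bertini's theorem. It holds on $C$ because $A$ vanishes neither at the singular points of $C$ nor at the zeros of $A'$ on $C$. A nonsingular surface of degree $d\ge5$ is of general type, so rational and elliptic curves do not move on it. The projection $(F,C)\mapsto F$ is therefore generically finite.

Consequently lines, conics and elliptic plane curves give irreducible loci of codimension $\gamma(e)$. Rational plane curves of degree $e\ge3$ give codimension $\gamma(e)+1$. An irreducible surface of degree $d$ contains no plane curve of degree greater than $d$. For later use, concavity shows that
\begin{equation}\label{gamma}
\gamma(e)\ge\min\big(2d-7,\;3d-12,\;\gamma(d)\big)\ge d-3\qquad(2\le e\le d),
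\end{equation}
and that $\gamma(e)=d-3$ occurs in this range only for $e=d=5$.

\medskip\noindent\textbf{Nonplanar curves.} To prove (a) and (b), it remains to show that a family of nonplanar curves on nonsingular surfaces has $c>\gamma(\min(e,d))$. Castelnuovo's estimate [ACGH85, III.2] reads
\begin{equation}\label{cast}
h_C(k)\ge\sum_{i=0}^k\min(e,2i+1).
\end{equation}
The right side equals $ke+1-\lfloor(e-2)^2/4\rfloor$ if $e\le2k+1$, and $(k+1)^2$ if $e\ge2k+1$.

Suppose first that $e\le2d-5$. Proposition 1(a) gives
\[
c\ge\varphi(e):=(d-4)e+1-\frac{(e-2)^2}4 .
\]
For $3\le e\le d$ we have $\varphi(e)-\gamma(e)=(e^2-6e+12)/4>0$. Moreover
\[
\varphi(2d-5)-\gamma(d)=\frac{2d^2-18d+47}4>0 .
\]
As $\varphi$ is concave, $\varphi(e)>\gamma(d)$ on the whole interval $d\le e\le2d-5$.

Suppose next that $e\ge2d-4$. Then $e>d$ and $h_C(d-3)\ge(d-2)^2$. For $d\ge7$, Proposition 1(b) gives
\[
c\ge d^2-7d+13-\frac6{d-1}\ge d^2-7d+12=\gamma(d)+\frac{(d-5)(d-6)}2>\gamma(d).
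\]
If $d=5$ and $c\le\gamma(5)=2$, then $e\ge6>c+1$, and Proposition 1(c) gives $9\le3$. If $d=6$ and $c\le\gamma(6)=6$, then $e\ge8>c+1$, and it gives $16\le15$. Both are absurd. This proves (a) and (b).

\medskip\noindent\textbf{The Picard group.} Let $B_0$ be the set of equations
\[
F=Q(z_0,z_1,z_2)+z_3A
\]
of nonsingular surfaces for which $\{Q=0\}$ is a nodal elliptic plane curve of degree $d$. Let $Z$ be its set of nodes. We use two classical facts (see [ACGH85, Appendix A] and [Ha86]). The set $Z$ imposes independent conditions on plane curves of degree at least $d-3$. The Severi variety is nonsingular at $Q$, with tangent space the forms of degree $d$ vanishing on $Z$.

Thus $B_0$ is nonsingular, and its tangent space $W_0$ at $F$ consists of all elements of $S_d$ vanishing on $Z$. The ideal of $Z$ is $(d-2)$-regular, so $W_0S_{d-4}$ consists of all elements of $S_{2d-4}$ vanishing on $Z$. Since $X$ is nonsingular, $\partial F/\partial z_3$ vanishes at no point of $Z$. Its multiples by $S_{d-3}$ therefore take arbitrary values on $Z$. If $J$ is the Jacobian ideal of $F$, we obtain
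\begin{equation}\label{NL}
W_0S_{d-4}+J_{2d-4}=S_{2d-4}.
\end{equation}

We conclude by the infinitesimal Noether--Lefschetz argument [Voi03, Chapters 5 and 6]. Under Griffiths' isomorphism $H^{1,1}_{\rm prim}(X)\simeq(S/J)_{2d-4}$, a class $\lambda$ which remains of type $(1,1)$ along $B_0$ satisfies $\lambda W_0=0$ in $S/J$. By \eqref{NL}, $\lambda S_{2d-4}=0$ in $(S/J)_{4d-8}$, and Macaulay duality gives $\lambda=0$. By Baire's theorem, some member of $B_0$ has no nonzero primitive rational $(1,1)$-class, and so has Picard group $\bZ$. The nonsingular surfaces with larger Picard group form a countable union of closed algebraic subsets. None of these contains the irreducible locus of surfaces with an elliptic plane section, which proves (c).\qed

\section{Singular surfaces}

We shall use the fact that a finite scheme of length $\sigma$ imposes at least $\min(\sigma,d+1)$ conditions on $S_d$. Let $\Xi\subset\bP(S_d)$ be the Zariski closure of the set of surfaces which are not normal, or whose desingularization is not of general type.

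\begin{stat}{5.1. Lemma}
For $d\ge5$, we have $\codim\Xi\ge d-3$.
\end{stat}

\begin{proof}
Let $B\subset S_d$ be irreducible of codimension $c\le d-4$, let $F\in B$ be generic, and let $W=T_FB$. We must show that $X=\{F=0\}$ is normal and of general type.

A generic point $x$ of a component of $\Sing X$ extends to a local section $x_t\in\Sing X_t$ over $B$. Differentiating $F_t(x_t)=0$ shows that every $G\in W$ vanishes at $x$. Since $c<d+1$, the set $\Sing X$ is finite, and $X$ is normal.

Desingularize the total space of the family over $B$, and shrink $B$ so that the result is smooth over $B$, with fibre a desingularization $Y$ of $X$. Locally along $Y$, a vector $G\in W$ lifts to the total space. As in Lemma 1.2, this gives $G+dF(v)=0$ with $v$ holomorphic on $Y$. Hence $W\subset H^0(\cI(d))$, where $\cI\subset\cO_{\bP^3}$ is the sheaf of functions whose pull-back to $Y$ lies in the ideal generated by the partial derivatives of $F$. The colength $\sigma=\sum_p\sigma_p$ of $\cI$ is finite, so $\sigma\le c\le d-4$.

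Every $A\in H^0(\cI(d-4))$ defines a holomorphic $2$-form on $Y$. Indeed, in affine coordinates we can write $A=a_1F_x+a_2F_y+a_3F_z$ locally on $Y$, and then
\[
A\,\frac{dx\wedge dy}{F_z}=a_1\,dy\wedge dz+a_2\,dz\wedge dx+a_3\,dx\wedge dy .
\]
If $\sigma=0$, we are done. Otherwise, since $\cI\supset\prod\fm_p^{\sigma_p}$, we may take for $A$ any product of $d-4$ linear forms in which $\sigma_p$ factors are assigned to each point $p$ and vanish there. Varying one factor shows that projection from some point $p$ factors through the canonical map of $Y$. Cones have codimension at least $\binom{d+2}3-3>c$, so $X$ is not a cone and this projection is dominant. Hence $Y$ is of general type.
\end{proof}

\begin{stat}{5.2. Proposition}
For $d\ge5$, every family has codimension at least $d-3$, whether or not its surfaces are singular.
\end{stat}

\begin{proof}
Suppose $c\le d-4$, and let $(F,C)$ be a generic member. By Lemma 5.1, $X$ is normal. The dimension counts for lines and plane curves in \S4 do not require $X$ to be nonsingular, so $C$ is not planar by \eqref{plane} and \eqref{gamma}. For $e=3,4$, Proposition 1(a) and \eqref{cast} would give $c\ge3d-11$ and $c\ge4d-16$ respectively. Hence $e\ge5$, and
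\begin{equation}\label{hbig}
h:=h_C(d-3)\ge5d-16 .
\end{equation}
If $C$ avoided $\Sing X$, Proposition 1(b) would give $(d-4)(4d-15)\le3$, which is false. So $\Sigma\ne0$. Let $Z\subset\bP^3$ be the scheme-theoretic image of $\Sigma$, and $\sigma$ its length. By Lemma 1.2, all elements of $W$ vanish on $Z$. Thus $1\le\sigma\le c\le d-4$.

\smallskip
\emph{Fixing a singular point.} Choose $p\in Z$. Let $\varepsilon$ be the embedding dimension of $Z$ at $p$, and let $M$ be the divisor on $\wC$ defined by $\fm_p$. We may assume $T$ has been shrunk so that the points of $C_t\cap\Sing X_t$ form an \'etale cover of $T$, whose scheme-theoretic preimage in $\cC$ is a divisor with support \'etale over $T$. In particular $p$ extends to a local section $p(t)$. Let $W'\subset W$ be the image of the tangent vectors $\tau$ with $dp(\tau)=0$. It has codimension at most $c+3$ in $S_d$.

Let $G\in W'$. Differentiating $dF_t(p(t))=0$ shows that $G\in\fm_p^2$. Moreover, the section $v$ of Lemma 1.2 vanishes on $M$. To see this, take a point of multiplicity $m$ in $M$ and local coordinates $(u,t)$ on $\cC$ in which the functions $x_i-p_i(t)$ are divisible by $u^m$; here the $x_i$ are affine coordinates on $\bP^3$. Their derivatives along $\tau$ represent $v$, and are still divisible by $u^m$.

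The scheme $Z'$ with ideal $\cI_Z\cap\fm_p^2$ has length $\sigma'=\sigma+3-\varepsilon\le d-1$. Hence $W'$ is a subspace of $H^0(\cI_{Z'}(d))$ of codimension
\[
c'\le c+3-\sigma'\le d-4-\sigma+\varepsilon .
\]
The image $V$ of $H^0(\cI_{Z'}(d-3))$ in $R_{d-3}$ has dimension $h'\ge h-\sigma'$. The convexity lemma applies to $V$, to $c'$ and to $\pi:P(-M)\to\cO(d)$, whose kernel is $N(-M)$.

\smallskip
\emph{The degree of the kernel.} Put $\varepsilon'=\max(\varepsilon,1)$. At a point $q$ where $Z$ has length $\sigma_q$, its ideal contains $\fm_q^{\sigma_q}$. At $p$ it contains $\fm_p^{\sigma_p-\varepsilon'+1}$. Each $\fm_q$ defines a divisor of degree at most $e$ on $\wC$. Therefore
\[
\deg(\Sigma-M)\le(\sigma-\varepsilon')\,e .
\]
Set $j=d-1-\sigma+\varepsilon'\ge4$. By \eqref{degN}, the bundle $N(-M)\otimes\cO(j-3)$ has degree at most $0$. The convexity lemma gives
\[
(j-3)\,h'\le j\,c'+3 .
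\]

If $\varepsilon=0$, then $c'\le j-4$, so $h'\le j-1$ and $h\le d+2$. This contradicts \eqref{hbig}. If $\varepsilon\ge1$, then $\sigma\ge2$, so $d\ge6$. In this case $c'\le j-3$, so $h'\le j+3$ and $h\le d+5$. This again contradicts \eqref{hbig}.
\end{proof}

\section{Entire curves and proof of the Main Theorem}

We quote Theorem 1.1 and a special case of Theorem 1.5 of [GHX26b].

\begin{stat}{6.1. Theorem (Guo--Hou--Xie)}
\begin{enumerate}
\item[\rm(a)] A nonsingular complex projective surface of general type contains only finitely many rational and elliptic curves, and every entire curve lies in one of them.
\item[\rm(b)] If $D\subset\bP^2$ is a nonsingular curve of degree at least $4$, every entire curve in $\bP^2\setminus D$ lies in a rational curve whose normalization has at most two points over $D$.
\end{enumerate}
\end{stat}

\noindent\textbf{Proof of the Main Theorem.} An entire curve in a normal surface lifts to a desingularization. By Theorem 6.1(a) and Brody's theorem, a surface outside $\Xi$ is therefore hyperbolic if and only if it contains no rational or elliptic curve.

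Lemma 5.1 and Proposition 5.2 now give $\codim\cB_d\ge d-3$. Equality holds because $\cB_d\supset\cB_{d,1}$. This proves (a). The nonsingular members of $\cB_d$ form the union of the $\cB_{d,e}$, so (b) follows from Proposition 2 and \eqref{gamma}.

If $X$ is nonsingular and $\Pic(X)=\bZ$, then $\cO_X(1)$ is a generator, since the hyperplane class is indivisible by the Lefschetz theorem. The degree of every curve on $X$ is then a multiple of $d$. So a non-hyperbolic such surface belongs to some $\cB_{d,e}$ with $e\ge d$. Proposition 2(a), (b) give the lower bound $\gamma(d)$ in (c), together with its last assertion. Proposition 2(c) shows that the bound is attained.

In (d), the Zariski closure of the entire curve is a rational or elliptic curve $C$ lying on no surface of degree $d-3$. It is not planar, and $h_C(d-3)=\binom d3$. Proposition 1(b) gives the stated bound.\qed

\section{Proof of the Corollaries}

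\noindent\textbf{Proof of Corollary 1.} A very generic linear subspace of dimension $d-4$ avoids any given countable union of subvarieties of codimension at least $d-3$. On the other hand, the surfaces containing a line form a closed subvariety of $\bP(S_d)$ of codimension $d-3$, which meets every closed subvariety of dimension $d-3$.\qed

\medskip\noindent\textbf{7.1. Remark.} The strong Bombieri--Lang conjecture states that a projective variety $Y$ of general type over a number field has a proper closed subset $Z$ such that $Y\setminus Z$ has finitely many points over each finite extension. A proof is announced in [OAI26], and estimates from that work are used in [GHX26b] to bound degrees on generic surfaces. Granting the statement, the Main Theorem holds with finite unions in place of countable ones, and Corollary 1 holds for generic linear systems. Here is the argument.

Every complex rational or elliptic curve in $Y$ lies in $Z$. Otherwise it would specialize to such a curve defined over $\overline{\mathbb Q}$ and not contained in $Z$, and this curve has infinitely many points over some number field.

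The set $\Xi$ is invariant under the automorphisms of the field $\bC$, so it is defined over $\mathbb Q$. Let $B$ be an irreducible subvariety of $\bP(S_d)\setminus\Xi$ defined over $\overline{\mathbb Q}$. Pull back the universal surface to a generically finite cover of $\overline B$ which is of general type. The dominating component $Y$ of the total space is of general type [Kol87]. Over a dense open subset of the base, $Z$ meets the fibres in sets of dimension at most $1$ and of bounded degree.

By Noetherian induction, the rational and elliptic curves on all surfaces outside $\Xi$ have bounded degree. Only finitely many families then occur. By properness of the spaces of stable maps of genus $0$ and $1$, the set $\cB_d\setminus\Xi$ is moreover Zariski closed in $\bP(S_d)\setminus\Xi$.

\medskip\noindent\textbf{Proof of Corollary 2.} In this proof, forms have three variables. Let $D=\{F=0\}$ be nonsingular of degree $d\ge5$. Since $D$ is hyperbolic, Green's theorem [Gr77] shows that $\bP^2\setminus D$ is hyperbolic and hyperbolically embedded as soon as it contains no entire curve. By Theorem 6.1(b), it contains an entire curve if and only if
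\begin{equation}\label{log}
F(\phi(s,t))=s^at^b,\qquad a+b=de,
\end{equation}
for some triple $\phi$ of binary forms of degree $e\ge1$, without common zero, which maps $\bP^1$ birationally onto a curve $C$.

Let $e=1$. The binary forms of degree $d$ with at most two distinct roots have codimension $d-2$, and lines depend on two parameters. A line meeting $D$ in at most two points is a bitangent or an inflectional tangent, so each $D$ has finitely many of them. Nonsingular examples are given by $x^ay^b+zA=0$ with $A$ generic. Thus lines contribute a set of codimension exactly $d-4$.

Let $e\ge2$. Take a generic point $(F,\phi)$ of an irreducible family of solutions of \eqref{log}, and let $c$ be the codimension of the set of equations $F$ which occur. Differentiating \eqref{log} shows that, for $G$ in a space of forms of codimension $c$, the section $G(\phi)$ lifts through the surjection
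\[
dF:\cO(1)^{\oplus3}\longrightarrow\cO(d)
\]
of bundles on $\bP^1$. As before, $\cO(1)$ is pulled back from $\bP^2$ and has degree $e$. The section
\[
\xi=b\,s\,\frac{\partial\phi}{\partial s}-a\,t\,\frac{\partial\phi}{\partial t}
\]
of $\cO(1)^{\oplus3}$ is nonzero, and $dF(\xi)=0$ by \eqref{log}. Let $P$ be the quotient of $\cO(1)^{\oplus3}$ by the line subbundle containing $\xi$. It has rank $2$ and degree at most $3e$. Its quotient line bundles have degree at least $e$, so its line subbundles have degree at most $2e$, and $H^0(P(-3))=0$. The kernel $N$ of $P\to\cO(d)$ has degree at most $(3-d)e$.

Apply the convexity lemma with $V=R_{d-3}$ and $j=d$. Since $C$ is not a line, $h_C(d-3)\ge2d-5$, and we obtain
\[
d\,c\ge(d-3)(2d-5)-3=d(d-4)+(d-3)(d-4).
\]
Hence $c\ge d-3$. Both assertions follow.\qed

\begin{thebibliography}{ACGH85}
\small

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

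\bibitem[Bro78]{Bro} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[CHLX26]{CHLX} T.~Cui, L.~Hou, J.~Liu, S.-Y.~Xie, \emph{A symmetry method for key vanishing lemmas and the $2$-jet Riemann--Roch thresholds}, arXiv:2606.19155.

\bibitem[Cl86]{Cl} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup. \textbf{19} (1986), 629--636.

\bibitem[DEG00]{DEG} J.-P.~Demailly, J.~El Goul, \emph{Hyperbolicity of generic surfaces of high degree in projective $3$-space}, Amer. J. Math. \textbf{122} (2000), 515--546; arXiv:math/9804129.

\bibitem[Ein88]{Ein} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[GHX26a]{GHXa} B.~Guo, L.~Hou, S.-Y.~Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem[GHX26b]{GHXb} B.~Guo, L.~Hou, S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

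\bibitem[Gr77]{Gr77} M.~Green, \emph{The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\bP^n$, and related results}, Proc. Amer. Math. Soc. \textbf{66} (1977), 109--113.

\bibitem[Gr89]{Gr89} M.~Green, \emph{Components of maximal dimension in the Noether--Lefschetz locus}, J. Differential Geom. \textbf{29} (1989), 295--302.

\bibitem[Ha86]{Ha} J.~Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986), 445--461.

\bibitem[HHMX26]{HHMX} L.~Hou, D.~T.~Huynh, J.~Merker, S.-Y.~Xie, \emph{Vanishing of invariant $2$-jet differentials and improved hyperbolicity degree bounds in dimension two}, arXiv:2603.14881.

\bibitem[Ko70]{Ko} S.~Kobayashi, \emph{Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, 1970.

\bibitem[Kol87]{Kol} J.~Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. \textbf{10} (1987), 361--398.

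\bibitem[McQ99]{McQ} M.~McQuillan, \emph{Holomorphic curves on hyperplane sections of $3$-folds}, Geom. Funct. Anal. \textbf{9} (1999), 370--392.

\bibitem[OAI26]{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem[Pa08]{Pa} M.~P\u aun, \emph{Vector fields on the total space of hypersurfaces in the projective space and hyperbolicity}, Math. Ann. \textbf{340} (2008), 875--892.

\bibitem[Voi88]{V88} C.~Voisin, \emph{Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. \textbf{280} (1988), 605--611.

\bibitem[Voi89]{V89} C.~Voisin, \emph{Composantes de petite codimension du lieu de Noether--Lefschetz}, Comment. Math. Helv. \textbf{64} (1989), 515--526.

\bibitem[Voi96]{V96} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem[Voi03]{V03} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

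\bibitem[Xu94]{Xu} G.~Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. \textbf{39} (1994), 139--172.

\bibitem[XZ26]{XZ} S.-Y.~Xie, S.~Zhao, \emph{Kobayashi hyperbolicity of general surfaces via the Poincar\'e problem}, arXiv:2609.06644.

\end{thebibliography}
\end{document}
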